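\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\title{A short proof of the fast growth of periodic points\\
near heterodimensional connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\cW{{\mathcal W}}
\def\Id{{\rm Id}}
\def\bl{{\rm bl}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Asaoka, Shinohara and Turaev proved that the number of periodic points grows
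arbitrarily fast for $C^r$-generic diffeomorphisms, $1\le r\le\infty$, with two
heterodimensional connections that are linked by a blender and satisfy certain
sign conditions. We give a short, self-contained proof of their theorem.
A small perturbation joins two connections into one whose transition map is
exactly the composition of the two given ones. Under the sign conditions, the
jets of such compositions are dense. This lets us produce a connection whose
transition map is the identity, and closing it up gives an arc of periodic
points.
\end{abstract}

\section{Introduction}

This paper gives a new proof of a theorem of Asaoka, Shinohara and Turaev
\cite{AST2} on the number of periodic points of partially hyperbolic
diffeomorphisms. Artin and Mazur \cite{AM} showed that, for a dense set of
diffeomorphisms, the number of isolated periodic points grows at most
exponentially with the period. Generic diffeomorphisms can behave very
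differently. Kaloshin \cite{Ka} found arbitrarily fast growth in the Newhouse
domain. For heterodimensional cycles, such growth was obtained in the $C^1$
topology by Bonatti, D\'iaz and Fisher \cite{BDF}, and recently by Gong and Hu
\cite{GH} among contactomorphisms. Berger \cite{Be} obtained it in the
$C^\infty$ topology in the presence of a normally hyperbolic fibration by
circles.

Without such a fibration, the second and third derivatives in the center
direction matter. This was discovered in \cite{AST1} for semigroup actions on
the interval and carried over to diffeomorphisms in \cite{AST2}. We describe
the hypotheses of \cite{AST2} informally here, and precisely in
Section~\ref{s:main}.

\medskip
{\bf Partial hyperbolicity.}
On an open subset $U$ of a closed manifold $M$, the diffeomorphism $f$
preserves cone fields that single out an oriented one-dimensional center
direction.

{\bf Heteroclinic pairs.}
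There are two heteroclinic orbits in $U$. Each goes from a saddle that expands
the center direction to a saddle that contracts it.

{\bf Signatures.}
Each of these orbits lies on a curve of heteroclinic points. The two saddles
induce two linearizing coordinates on this curve, and the change between them
is the \emph{transition map}. The two transition maps have non-linearities of
opposite signs if $r\ge2$, and also Schwarzian derivatives of opposite signs if
$r\ge3$.

{\bf Blender.}
A robust blender in $U$, a structure going back to Bonatti and D\'iaz
\cite{BD}, leads from the center-contracting saddles back to the
center-expanding ones.

\begin{Mthm}[\cite{AST2}]
Let $1\le r\le\infty$, and let $\cW^r$ be the open subset of $\Diff^r(M)$
defined by these conditions. Given any sequence $(a_n)$ of positive integers,
a $C^r$-generic $f\in\cW^r$ satisfies
\[
\limsup_{n\to\infty}\frac{\#\{x\in M\mid f^n(x)=x\}}{a_n}=\infty .
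\]
\end{Mthm}

Examples showing that $\cW^r$ is non-empty, and that the sign conditions cannot
be dropped, are in \cite[Section~7]{AST2}.

The proof in \cite{AST2} goes by induction on the flatness of periodic points.
It creates $8^{r-1}$ non-hyperbolic periodic orbits, finds their signatures
through estimates of their center manifolds, and links them to the blender.
It then repeatedly puts eight $k$-flat orbits in Takens normal form and merges
them into one $(k+1)$-flat orbit. The cases $k=1$, $k=2$ and $k\ge3$ need
different cancellation lemmas from \cite{AST1}.

Our idea is to merge heteroclinic orbits instead of periodic ones. The proof
rests on two facts.
\begin{itemize}
\item Under the sign conditions, the $r$-jets of the transition maps generate a
dense subsemigroup of the group of $r$-jets. So, after one small correction,
some product of transition maps is the identity.
\item A $C^\infty$-small perturbation sends one heteroclinic curve onto another
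by a map that is \emph{exactly} a translation in the linearizing coordinates.
\end{itemize}
By the second fact, transition maps can be composed. The same fact, applied to
a single curve whose transition map is the identity, turns that curve into an
arc of periodic points. No non-hyperbolic periodic point appears before this
last step. Hence we need no center manifolds, no Takens normal forms, no
induction on flatness, and no new links to the blender. The main tools that we
quote are the stable manifold theorem, Sternberg's linearization theorem and
the closed subgroup theorem. No result of \cite{AST1,AST2} is used.

Several ingredients come from earlier work. The setting, the role of the two
signs, and the use of flows and rescalings of jets are from \cite{AST1,AST2}.
Lemma~\ref{l:connect} is the connecting argument of \cite[Section~2.6]{AST2}.
Section~\ref{s:glue} extends to all orders the first-order construction of
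\cite[Sections~4.4 and~5.1]{AST2}. It exploits the known fact that the passage
near a heterodimensional cycle is almost affine in the center direction; see Li
and Turaev \cite{LT} and the references there. Chaining simple connections into
a degenerate one is familiar from homoclinic tangencies \cite{GTS}.
Lemma~\ref{l:jets} uses a standard method for subsemigroups of Lie groups;
compare \cite{HH,AV}. The final genericity argument is Kaloshin's \cite{Ka}.

Section~\ref{s:prelim} contains the definitions. Section~\ref{s:main} states
the theorem and deduces it from two propositions. Section~\ref{s:local}
collects three elementary perturbation lemmas, and the two propositions are
proved in Sections~\ref{s:product} and~\ref{s:glue}.

\section{Preliminaries}\label{s:prelim}

\subsection{Basic notation}

Throughout, $M$ is a closed manifold of dimension $1+d_s+d_u$ with
$d_s,d_u\ge1$, the set $U\subset M$ is open, and \emph{smooth} means
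$C^\infty$. We write $\cO(x)$ for the orbit of $x$.

For a germ $F:(\RR,0)\to(\RR,0)$ with $F'(0)>0$, the \emph{non-linearity} and
the \emph{Schwarzian derivative} are
\[
A(F)=\frac{F''(0)}{F'(0)},\qquad
S(F)=\frac{F'''(0)}{F'(0)}-\frac32A(F)^2 .
\]
Their signs do not change when $F$ is composed, on either side, with a
\emph{dilation} $t\mapsto at$, $a>0$. Also, $S(H\circ F)=S(F)$ if $H$ is a
M\"obius germ.

\subsection{Invariant cones and central vectors}\label{ss:cones}

Suppose that a neighborhood $U'$ of $\overline U$ carries a continuous metric,
a continuous $1$-form $\omega$, and a continuous splitting
$\tilde E^c\oplus\tilde E^s\oplus\tilde E^u$ of the tangent bundle with ranks
$1,d_s,d_u$. For a constant $0<\kappa<1$, put
\[
\cC^{cs}=\{\|v^u\|\le\kappa(\|v^c\|+\|v^s\|)\},\qquad
\cC^{cu}=\{\|v^s\|\le\kappa(\|v^c\|+\|v^u\|)\},
\]
and $\cC^c=\cC^{cs}\cap\cC^{cu}$. A diffeomorphism $f$ satisfies the
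\emph{cone condition on $U$} if these data can be chosen so that $\omega$ does
not vanish on $\cC^c\setminus\{0\}$ and, whenever $x,f(x)\in U'$,
\begin{itemize}
\item $Df(\cC^{cu}(x)\setminus\{0\})\subset\Int\cC^{cu}(f(x))$ and
$Df^{-1}(\cC^{cs}(f(x))\setminus\{0\})\subset\Int\cC^{cs}(x)$;
\item if $v\in\cC^c(x)$, $Df(v)\in\cC^c(f(x))$ and $\omega(v)>0$, then
$\omega(Df(v))>0$.
\end{itemize}
We assume this condition from now on.

Let $\cO(x)\subset U$. A non-zero vector $v\in T_xM$ is \emph{central} if
$Df^n(v)\in\cC^c$ for all $n\in\ZZ$. It is \emph{positive} if moreover
$\omega(v)>0$, and then all its iterates are positive.

By a \emph{saddle} we mean a point $p=f^\pi(p)$ with $\cO(p)\subset U$ such
that $Df^\pi(p)$ preserves a splitting $E^c\oplus E^s\oplus E^u$ of dimensions
$1,d_s,d_u$ with the following spectrum. The eigenvalue $\lambda$ on $E^c$,
called the \emph{central multiplier}, is positive and different from $1$. The
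eigenvalues on $E^s$ have modulus less than $\min\{1,\lambda\}$, and those on
$E^u$ have modulus greater than $\max\{1,\lambda\}$. The saddle is
\emph{$c$-contracting} if $\lambda<1$ and \emph{$c$-expanding} if $\lambda>1$.
The period $\pi$ need not be minimal, and we always take it common to the
saddles under consideration.

\begin{lemma}\label{l:cones}
Let $p$ be a saddle.
\begin{enumerate}
\item We have $(E^c\oplus E^u)\setminus\{0\}\subset\Int\cC^{cu}(p)$ and
$E^s\cap\cC^{cu}(p)=\{0\}$, and the same holds with $s$ and $u$ exchanged.
In particular, $E^c$ contains a unique positive unit vector $e_p$.
\item Let $v\in T_xM$ be a positive central vector. If $f^{n\pi}(x)\to p$ as
$n\to+\infty$ or as $n\to-\infty$, then
$Df^{n\pi}(v)/\|Df^{n\pi}(v)\|\to e_p$ in the same limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=Df^\pi(p)$. The cone $\cC^{cu}(p)$ contains every subspace close to
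$\tilde E^c\oplus\tilde E^u$, so it contains a complement $E$ of $E^s$. The
subspaces $D^nE$, $n\ge0$, stay in the cone and converge to $E^c\oplus E^u$.
Thus $E^c\oplus E^u$ lies in the cone. Since it is $D$-invariant, its non-zero
vectors lie in the interior. It follows that $\tilde E^s$ is a complement of
$E^c\oplus E^u$, so $D^{-n}\tilde E^s\to E^s$. The subspaces $D^{-n}\tilde E^s$
meet the cone only at $0$. Hence $E^s$ misses the interior of the cone and, by
$D$-invariance, meets the cone only at $0$. Reversing time completes the proof
of~(1).

In (2), any limit $u$ of the normalized vectors satisfies $\omega(u)\ge0$ and
$D^nu\in\cC^c(p)$ for all $n\in\ZZ$. If $u$ had a non-zero component in $E^u$,
the directions of $D^nu$ would approach $E^u$ as $n\to+\infty$. This is
impossible, because $E^u$ meets the closed cone $\cC^{cs}(p)$ only at $0$.
Likewise, $u$ has no component in $E^s$. So $u=e_p$.
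\end{proof}

\subsection{Transition maps}\label{ss:transition}

The next lemma is well known (see \cite{GST}). We include its short proof.

\begin{lemma}\label{l:koenigs}
Let $f$ be $C^r$ with $r\ge2$, and let $p$ be a $c$-contracting saddle. Up to a
positive factor, there is a unique $C^r$ function $\psi$ on $W^s(p)$ with
$\psi\circ f^\pi=\lambda\psi$ and $d\psi(e_p)>0$. Suitably normalized, it
depends continuously on $f$ in the $C^r$ topology, on compact parts of
$W^s(p)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the restriction of $f^\pi$ to $W^s(p)$. Fix $\theta$ with
$\theta^2<\lambda<\theta$. In a chart of $W^s(p)$ centered at $p$, choose a norm
and a closed ball on which $\|D\varphi\|<\theta$. The chain rule and induction
on $k$ give $\|\varphi^n\|_{C^k}=O(\theta^n)$ for each finite $k\le r$. Hence
\begin{equation}\label{e:R}
\|R\circ\varphi^n\|_{C^k}=O(\theta^{2n})
\quad\text{if $R$ is $C^r$, $R(p)=0$ and $dR(p)=0$.}
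\end{equation}
Let $x$ be the linear coordinate with $dx(e_p)=1$ and $dx|_{E^s}=0$, and put
$R=x\circ\varphi-\lambda x$. By \eqref{e:R},
\[
\psi=\lim_{n\to\infty}\lambda^{-n}x\circ\varphi^n
=x+\sum_{n\ge0}\lambda^{-n-1}R\circ\varphi^n
\]
converges in $C^k$, locally uniformly in $f$. The equation
$\psi\circ\varphi=\lambda\psi$ extends $\psi$ to all of $W^s(p)$. If
$\tilde\psi$ is another solution, then $d\tilde\psi(p)=c\,dx$ with $c>0$, since
$\lambda$ is a simple eigenvalue. The function $R=\tilde\psi-c\psi$ equals
$\lambda^{-n}R\circ\varphi^n$ for all $n$, so it vanishes by \eqref{e:R}.
\end{proof}

We call $\psi$ a \emph{central linearization}. Reversing time, we define it on
$W^u(p)$ for a $c$-expanding saddle $p$.

A point $q$ is \emph{heteroclinic} if $\cO(q)\subset U$ and
$q\in W^u(p^-)\cap W^s(p^+)$, where $p^-$ is a $c$-expanding saddle and $p^+$
is a $c$-contracting saddle.

\begin{lemma}\label{l:curve}
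The manifolds $W^u(p^-)$ and $W^s(p^+)$ are transverse at $q$, so they meet
along a curve $\ell_q$ through $q$. This curve has a positive central tangent
vector $v$ at $q$. If $f$ is $C^2$, the central linearizations of $p^-$ and
$p^+$ have positive derivatives along $v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:cones}(1), the tangent space of $W^s(p^+)$ at $f^{n\pi}(q)$
lies in $\cC^{cs}$ for large $n$. By invariance, all iterates of $T_qW^s(p^+)$
lie in $\cC^{cs}$. Likewise, all iterates of $T_qW^u(p^-)$ lie in $\cC^{cu}$.
So every non-zero vector common to the two spaces is central, and $\omega$ is
injective on their intersection. Their dimensions add up to $\dim M+1$, so the
intersection is a line and they are transverse. For the central linearization
$\psi$ of $p^+$, Lemma~\ref{l:cones}(2) gives
$\lambda^nd\psi(v)=d\psi(Df^{n\pi}(v))>0$ for large $n$. The case of $p^-$ is
symmetric.
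\end{proof}

\begin{dfn}
A germ $\alpha:(\RR,0)\to(\ell_q,q)$ is a \emph{stable parametrization} at $q$
if $\psi(\alpha(t))=\psi(q)+t$ for some central linearization $\psi$ of $p^+$.
An \emph{unstable parametrization} $\beta$ is defined in the same way with
$p^-$. The germ $F=\alpha^{-1}\circ\beta$ is a \emph{transition map} at $q$.
\end{dfn}

We have $F'(0)>0$. The transition maps at $q$ are exactly the germs obtained
from one of them by composing with dilations on both sides. So the signs
$\tau_A(q)$ of $A(F)$ and $\tau_S(q)$ of $S(F)$ depend only on $q$. They form
the signature of \cite{AST2}. The following properties are immediate from the
definitions and the uniqueness in Lemma~\ref{l:koenigs}.
\begin{itemize}
\item[(T1)] The map $f$ takes stable and unstable parametrizations at $q$ to
stable and unstable parametrizations at $f(q)$.
\item[(T2)] The germs at $q$ of $W^s(p^+)$ and of its central linearizations
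depend only on $f$ near $\cO(p^+)\cup\{f^j(q)\mid j\ge0\}$. Those of $W^u(p^-)$
depend only on $f$ near $\cO(p^-)\cup\{f^j(q)\mid j<0\}$.
\item[(T3)] For small $s$, the point $\beta(s)$ is heteroclinic, its orbit is
uniformly close to that of $q$, and $t\mapsto F(s+t)-F(s)$ is a transition map
at this point.
\end{itemize}

\subsection{Blenders}

We use the definition of \cite{AST2}. A \emph{robust blender} for $f$ in an
open set $U_\bl$ is a pair $(\cD^s,\cD^u)$ of $C^1$-open sets of closed disks
embedded in $U_\bl$, of dimensions $d_s$ and $d_u$, with the following
property. Let $g$ be sufficiently $C^1$-close to $f$, and let
$\sigma^s\in\cD^s$. Then every disk in a dense subset of $\cD^u$ contains a
point $x$ such that, for some $N\ge0$,
\[
x,g(x),\dots,g^N(x)\in U_\bl\quad\text{and}\quad g^N(x)\in\sigma^s .
\]

\section{Main theorem and outline of the proof}\label{s:main}

Let $\cW^1(U)$ be the set of $f\in\Diff^1(M)$ with the following three
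properties.

\paragraph{Cone condition.}
The map $f$ satisfies the cone condition on $U$.

\paragraph{Existence of a blender.}
There is a robust blender $(\cD^s,\cD^u)$ in an open set $U_\bl$ with
$\overline{U_\bl}\subset U$.

\paragraph{Existence of heteroclinic pairs.}
There are $c$-expanding saddles $p_1^*,p_3^*$ and $c$-contracting saddles
$p_2^*,p_4^*$, none of them in $\overline{U_\bl}$, such that for $i=1,2$:
\begin{itemize}
\item there is a heteroclinic point
$q_i^*\in W^u(\cO(p^*_{2i-1}))\cap W^s(\cO(p^*_{2i}))$;
\item the manifold $W^s(\cO(p^*_{2i-1}))$ has a subdisk in $\cD^s$ whose
forward orbit stays in $U$;
\item the manifold $W^u(\cO(p^*_{2i}))$ has a subdisk in $\cD^u$ whose backward
orbit stays in $U$.
\end{itemize}
The cases $p_1^*=p_3^*$ and $p_2^*=p_4^*$ are allowed.

\medskip
For $2\le r\le\infty$, let $\cW^r(U)$ be the set of $C^r$ diffeomorphisms in
$\cW^1(U)$ for which these data can be chosen to satisfy one more condition.

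\paragraph{Sign conditions.}
We have $\tau_A(q_1^*)\,\tau_A(q_2^*)<0$. If $r\ge3$, we also have
$\tau_S(q_1^*)\,\tau_S(q_2^*)<0$.

\medskip
The set $\cW^r(U)$ is open in $\Diff^r(M)$. Indeed, the cone condition persists
on a smaller neighborhood of $\overline U$, compact parts of invariant
manifolds vary continuously, the points $q_i^*$ persist by Lemma~\ref{l:curve},
and their signs persist by Lemma~\ref{l:koenigs}. We shall prove the following
statement, which is \cite[Theorem~3.1]{AST2}.

\begin{thm}\label{t:main}
Let $1\le r\le\infty$, and let $(a_n)$ be a sequence of positive integers. Then
every $f$ in a residual subset of $\cW^r(U)$ satisfies
\begin{equation}\label{e:growth}
\limsup_{n\to\infty}\frac{\#\{x\in U\mid f^n(x)=x\}}{a_n}=\infty .
\end{equation}
\end{thm}

\begin{rmk}
The set in the Main Theorem is $\cW^r=\bigcup_U\cW^r(U)$. If $f\in\cW^r(U)$,
then $f\in\cW^r(U_0)$ for some $U_0\subset U$ that is a finite union of members
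of a fixed countable base of $M$, since the hypotheses only require $U$ to
contain a certain compact set. Discarding the exceptional sets of these
countably many $U_0$ leaves a residual subset of $\cW^r$. Each $f$ in it
satisfies \eqref{e:growth} for every $U$ with $f\in\cW^r(U)$.
\end{rmk}

Let $P$ be the union of the orbits of $p_1^*,\dots,p_4^*$. From now on, we only
consider heteroclinic points whose two saddles belong to $P$. Orbits from
$p_1^*$ to $p_4^*$, or from $p_3^*$ to $p_2^*$, are allowed.

We call a smooth $f\in\cW^1(U)$ \emph{linearized} if
\begin{itemize}
\item near each $p_i^*$, the map $f^\pi$ is linear in some smooth chart, and
\item $\log\lambda/\log\mu$ is irrational whenever $\lambda<1<\mu$ are central
multipliers of two of the saddles $p_i^*$.
\end{itemize}
This property survives every small smooth perturbation that leaves $f$
unchanged near $P$.

The first of our two propositions is the only place where the sign conditions
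are used.

\begin{prop}\label{p:product}
Let $1\le r<\infty$ and $f\in\cW^r(U)$. Arbitrarily $C^r$-close to $f$ there is
a linearized diffeomorphism having heteroclinic points $q_1,\dots,q_n$ on
different orbits, with transition maps $F_1,\dots,F_n$, such that
\[
F_n\circ\dots\circ F_1=\Id\quad\text{as germs.}
\]
\end{prop}

The second glues one heteroclinic curve to another.

\begin{prop}\label{p:glue}
Let $f$ be linearized, and let $K$ be the union of $P$ and the orbits of
finitely many heteroclinic points. Let $q,q'\in K$ be heteroclinic points that
either coincide or lie on different orbits. Let $\alpha$ be a stable
parametrization at $q$ and $\beta$ an unstable parametrization at $q'$. Then
there are $g$ arbitrarily $C^\infty$-close to $f$ and an arbitrarily large $N$
such that
\begin{enumerate}
\item $g=f$ on a neighborhood of $K\setminus\{q,f^{-1}(q')\}$;
\item $g^j(q)\in U$ for $0\le j\le N$;
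\item $g^N\circ\alpha=\beta$ as germs.
\end{enumerate}
\end{prop}

\begin{cor}\label{c:arc}
Let $1\le r<\infty$, $f\in\cW^r(U)$ and $N_0\ge1$. Arbitrarily $C^r$-close to
$f$ there is a smooth $g$ such that, for some $N\ge N_0$, the map $g^N$ fixes
every point of an arc in $U$.
\end{cor}

\begin{proof}
We may assume that $f$ is the map given by Proposition~\ref{p:product}. Write
$F_i=\alpha_i^{-1}\circ\beta_i$ and put $K=P\cup\bigcup_i\cO(q_i)$. We argue by
induction on $n$.

If $n=1$, then $\alpha_1=\beta_1$. Proposition~\ref{p:glue} with $q=q'=q_1$
gives $g^N\circ\alpha_1=\alpha_1$, which is the required arc.

If $n\ge2$, apply Proposition~\ref{p:glue} with $q=q_1$ and $q'=q_2$ to get
$g^N\circ\alpha_1=\beta_2$. The map $g$ is linearized. By (T2), the points
$q_3,\dots,q_n$ keep their orbits and transition maps, the unstable manifold
through $q_1$ keeps its germ and central linearizations, and so does the stable
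manifold through $q_2$. Since $g^N$ maps the germ of $\ell_{q_1}$ to that of
$\ell_{q_2}$, the point $q_1$ is heteroclinic for $g$, with the same curve
$\ell_{q_1}$. It has the unstable parametrization $\beta_1$ and, by (T1), the
stable parametrization $g^{-N}\circ\alpha_2$. The resulting transition map is
\[
\alpha_2^{-1}\circ g^N\circ\beta_1
=\alpha_2^{-1}\circ g^N\circ\alpha_1\circ F_1
=\alpha_2^{-1}\circ\beta_2\circ F_1=F_2\circ F_1 .
\]
Thus $g$ has $n-1$ heteroclinic points $q_1,q_3,\dots,q_n$ on different orbits,
and the product of their transition maps is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\cU_m$ be the set of $f\in\cW^r(U)$ such that, for some $N\ge m$, the map
$f^N$ has at least $Na_N$ hyperbolic fixed points in $U$. This set is open, and
\eqref{e:growth} holds on $\bigcap_m\cU_m$. It remains to show that $\cU_m$ is
dense.

By Corollary~\ref{c:arc}, any $f\in\cW^r(U)$ is approximated by a smooth $g$
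such that $g^N$ fixes an arc in $U$ pointwise, with $N\ge m$. This includes
$r=\infty$, because a $C^\infty$-neighborhood of $f$ contains all smooth maps
that are sufficiently $C^k$-close to $f$, for some finite $k\ge3$. Choose
$Na_N$ points of the arc on different orbits. Compose $g$ with a diffeomorphism
that is supported near these points and is a homothety of ratio $1+s$ around
each of them. The points remain periodic, and at each of them $Dg^N$ is
multiplied by a positive power of $1+s$. For all small $s>0$ they are therefore
hyperbolic, and the perturbed map lies in $\cU_m$.
\end{proof}

\section{Local perturbations}\label{s:local}

\subsection{Moving points and curves}

\begin{lemma}\label{l:move}
Let $1\le r\le\infty$, and let $B$ be a neighborhood of $a\in M$. In each of
the following cases there are, for large $k$, smooth diffeomorphisms $h_k$
supported in $B$ that tend to $\Id$ in $C^r$ and have the stated property.
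\begin{enumerate}
\item If smooth maps $\tau_k$, defined on a fixed neighborhood of $a$, tend to
$\Id$ in $C^r$, then $h_k=\tau_k$ on a fixed smaller neighborhood.
\item If smooth arcs $\gamma_k:[-\delta,\delta]\to M$ tend in $C^r$ to a smooth
embedded arc $\gamma$ with $\gamma(0)=a$, then $h_k\circ\gamma=\gamma_k$
near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), work in a chart and put $h_k=\Id+\rho\cdot(\tau_k-\Id)$ with a fixed
bump function $\rho$. For (2), take a chart in which $\gamma(t)=(t,0)$, and
apply (1) to $\tau_k(t,u)=\gamma_k(t)+(0,u)$.
\end{proof}

\subsection{Linearization}

We use Sternberg's theorem \cite{S} in the following form. Suppose that the
eigenvalues $\nu_i$ of a smooth local diffeomorphism at a fixed point satisfy
$\nu_j\ne\prod_i\nu_i^{m_i}$ for all $j$ and all integers $m_i\ge0$ with
$\sum m_i\ge2$. Then the map is linear in some smooth chart around that point.

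\begin{lemma}\label{l:linear}
Linearized diffeomorphisms are dense in $\cW^r(U)$.
\end{lemma}

\begin{proof}
First approximate $f$ by a smooth map. By Lemma~\ref{l:move}(1), we can then
vary the derivatives of the first return maps freely and independently at the
different orbits in $P$, keeping these orbits. Sternberg's condition for
$f^\pi$ and the irrationality condition exclude only countably many null sets
of such derivatives.
\end{proof}

\subsection{A connecting lemma}

\begin{lemma}\label{l:connect}
Let $f$ and $K$ be as in Proposition~\ref{p:glue}, and let
$p\in\{p_2^*,p_4^*\}$ and $p'\in\{p_1^*,p_3^*\}$. Arbitrarily $C^\infty$-close
to $f$ there is a map $g$, equal to $f$ near $K$, which has an orbit contained
in $U\cap W^u(\cO(p))\cap W^s(\cO(p'))$.
\end{lemma}

\begin{proof}
Let $\sigma^u\subset W^u(\cO(p))$ and $\sigma^s\subset W^s(\cO(p'))$ be the
disks given by the hypotheses. The set
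\[
Q=\overline{U_\bl}\cup\cO(p')\cup\bigcup_{j\ge0}f^j(\sigma^s)
\]
is a compact subset of $U$, and $p\notin Q$. Apply the blender property to
disks converging to $\sigma^u$ and pass to a subsequence. We get points
$x_k\to x\in\sigma^u$ whose forward orbits stay in $Q$ and meet $\sigma^s$. The
forward orbit of $x$ also stays in $Q$, so $x\notin\cO(p)$.

Choose $m\ge1$ such that $w=f^{-m}(x)$ is close to $p$, so that $w\notin Q$.
The point $w$ is not periodic, and its backward orbit tends to a
$c$-contracting saddle, so $w\notin K$. Take a closed ball $B$ around $w$ that
is disjoint from $K\cup Q$ and contains no point $f^j(w)$ with $j\le m$,
$j\ne0$. The points $w_k=f^{-m}(x_k)$ tend to $w$. For large $k$ we have
$f^j(w_k)\in U\setminus B$ for all $j\ge1$.

Lemma~\ref{l:move}(1), applied to translations, gives $h_k\to\Id$ supported in
$B$ with $h_k(w)=w_k$. For $g=f\circ h_k$ and $j\ge1$, we have
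$g^{-j}(w)=f^{-j}(w)$ and $g^j(w)=f^j(w_k)$. So the $g$-orbit of $w$ is as
required.
\end{proof}

\section{Products of transition maps}\label{s:product}

\subsection{A semigroup of jets}

For finite $r\ge1$, let $G_r$ be the group of $r$-jets of germs
$F:(\RR,0)\to(\RR,0)$ with $F'(0)>0$. It is a connected Lie group. Its Lie
algebra has the basis $\zeta_k=t^{k+1}\partial_t$, $0\le k<r$, and we put
$\zeta_k=0$ for $k\ge r$. Since $[\zeta_1,\zeta_k]=\pm(k-1)\zeta_{k+1}$, this
algebra is generated by $\zeta_0,\zeta_1,\zeta_2$.

\begin{lemma}\label{l:jets}
Let $\Gamma$ be a non-empty closed subsemigroup of $G_r$ that is invariant
under composition with dilations on both sides. If $r\ge2$, assume that $A$
takes both signs on $\Gamma$. If $r\ge3$, assume that $S$ does too. Then
$\Gamma=G_r$.
\end{lemma}

\begin{proof}
For $F\in\Gamma$, the jets $F_\varepsilon(t)=\varepsilon^{-1}F(\varepsilon t)$
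lie in $\Gamma$ and converge to a dilation as $\varepsilon\to0$. So $\Gamma$
contains all the dilations $\exp(s\zeta_0)$, $s\in\RR$.

Suppose that $F(t)=t+ct^{k+1}+\cdots$ lies in $\Gamma$, where $1\le k<r$. Given
$s>0$, put $\varepsilon=(s/n)^{1/k}$. Then
$F_\varepsilon=\exp\bigl(\frac{cs}{n}\zeta_k+o(\frac1n)\bigr)$, so the $n$-th
power of $F_\varepsilon$ converges as $n\to\infty$, and
\begin{equation}\label{e:ray}
\exp(cs\,\zeta_k)\in\Gamma\quad\text{for all }s>0 .
\end{equation}

Let $r\ge2$. Composing $F\in\Gamma$ on the left with a dilation gives
$t+\frac12A(F)t^2+\cdots$. By \eqref{e:ray} and the assumption on $A$, the
semigroup contains the M\"obius jets $\exp(s\zeta_1)=t/(1-st)$ for all
$s\in\RR$.

Let $r\ge3$. Composing further on the left with one of these M\"obius jets, we
remove the quadratic term and get $t+\frac16S(F)t^3+\cdots$. By \eqref{e:ray}
and the assumption on $S$, we have $\exp(s\zeta_2)\in\Gamma$ for all $s\in\RR$.

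Now $\Gamma\cap\Gamma^{-1}$ is a closed subgroup of $G_r$, hence a Lie
subgroup. Its Lie algebra contains $\zeta_0,\zeta_1,\zeta_2$, so this subgroup
is all of $G_r$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:product}}

By Lemma~\ref{l:linear}, we may assume that $f$ is linearized. Orbits are
countable, so we can choose a heteroclinic point $q_1\in\ell_{q_1^*}$ outside
the compact set $P\cup\cO(q_1^*)\cup\cO(q_2^*)$. Fix a closed ball $B$ around
$q_1$ that is disjoint from this set and contains no other point of $\cO(q_1)$.
Fix also a transition map $F=\alpha^{-1}\circ\beta$ at $q_1$.

By the sign conditions, Lemma~\ref{l:jets} applies to the closed semigroup
generated by the $r$-jets of all transition maps at $q_1^*$ and $q_2^*$. So
some product
\[
\Psi=F_n\circ\dots\circ F_2
\]
of such maps has its $r$-jet as close as we wish to that of $F^{-1}$. By (T3),
we can keep this closeness while replacing each $F_i$ by a transition map at a
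nearby point $q_i$ of $\ell_{q_1^*}$ or $\ell_{q_2^*}$. We choose
$q_2,\dots,q_n$ on different orbits, all disjoint from $B$. In this way we get
a sequence of products $\Psi_k$, of varying lengths, such that the $r$-jet of
$\phi_k=F^{-1}\circ\Psi_k^{-1}$ tends to the identity. The ball $B$ does not
depend on $k$.

Let $\Theta_k$ be the Taylor polynomial of $\phi_k$ of degree $r$, and let
$\rho$ be a bump function equal to $1$ near $0$. The germ $\phi_k$ is
represented by
\[
\Theta_k(t)+\rho(t/\varepsilon)\bigl(\phi_k(t)-\Theta_k(t)\bigr).
\]
For fixed $k$, the second term has $C^r$ norm $O(\varepsilon)$. Taking
$\varepsilon=\varepsilon_k$ small enough, we obtain representatives that tend
to $\Id$ in $C^r$ on a fixed interval. Lemma~\ref{l:move}(2) then gives
$h_k\to\Id$ in $C^r$, supported in $B$, with $h_k\circ\beta=\beta\circ\phi_k$
near $0$.

For large $k$, the map $g=f\circ h_k$ is linearized, and $q_2,\dots,q_n$ keep
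their orbits and transition maps. The point $q_1$ keeps its orbit, and $h_k$
preserves the germ of $\ell_{q_1}$. By (T1) and (T2), the unstable and stable
parametrizations at $q_1$ for $g$ can be taken to be $\beta$ and
$h_k^{-1}\circ\alpha$. The corresponding transition map is
\[
F_1=\alpha^{-1}\circ h_k\circ\beta=F\circ\phi_k=\Psi_k^{-1}.
\]
Hence $F_n\circ\dots\circ F_1=\Id$. \qed

\section{Gluing heteroclinic curves}\label{s:glue}

We now prove Proposition~\ref{p:glue}. Let $p\in\{p_2^*,p_4^*\}$ and
$p'\in\{p_1^*,p_3^*\}$ be such that $q\in W^s(\cO(p))$ and
$q'\in W^u(\cO(p'))$. By Lemma~\ref{l:connect}, we may assume that there is a
point $w\in W^u(\cO(p))\cap W^s(\cO(p'))$ with $\cO(w)\subset U$. We shall
perturb $f$ near $q$, $w$ and $f^{-1}(q')$. These are three different isolated
points of the compact set $\hat K=K\cup\cO(w)$.

\subsection{Coordinates}

In suitable charts around $p$ and $p'$, with values in
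$\RR\times\RR^{d_s}\times\RR^{d_u}$, the map $f^\pi$ has the forms
\[
T(x,y,z)=(\lambda x,L_sy,L_uz),\qquad T'(x,y,z)=(\mu x,L'_sy,L'_uz).
\]
We orient the $x$-axes by $e_p$ and $e_{p'}$, and choose the norms so that
\begin{equation}\label{e:rates}
\|L_s\|<\lambda<1,\quad\|L_u^{-1}\|<1,\qquad
\|L'_s\|<1,\quad\|(L'_u)^{-1}\|<\mu^{-1}<1 .
\end{equation}
Let $V\ni p$ and $V'\ni p'$ be products of three open balls centered at $0$ on
which these formulas hold. We take them so small that the set
$\hat V=\bigcup_{j=0}^\pi f^j(\overline V\cup\overline{V'})$ lies in $U$ and
contains none of $q$, $w$, $f^{-1}(q')$.

The coordinate $x$ is a central linearization on $V\cap\{z=0\}$ and on
$V'\cap\{y=0\}$. So, by (T1), after multiplying the two $x$-coordinates by
positive constants, there are integers $l_1,\dots,l_4\ge1$ and $\delta>0$ such
that, for $|t|\le\delta$,
\begin{align*}
f^{l_1}(\alpha(t))&=(x_0+t,\,y(t),\,0)\in V, &
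f^{-l_2}(w)&=(0,0,z_*)\in V,\\
f^{-l_4}(\beta(t))&=(x_1+t,\,0,\,z(t))\in V', &
f^{l_3}(w)&=(0,y_*,0)\in V'.
\end{align*}
Let $\Phi:(x,y,z)\mapsto(\bar x,\bar y,\bar z)$ be the map $f^{l_2+l_3}$ near
$(0,0,z_*)$, written in the two charts. We put it in Shilnikov's cross form
(see \cite{GST}).

\begin{lemma}\label{l:cross}
There are smooth functions $X,Y,Z$ of $(x,y,\bar z)$, defined near $0$, such
that
\begin{equation}\label{e:cross}
\Phi\bigl(x,y,Z(x,y,\bar z)\bigr)
=\bigl(X(x,y,\bar z),\,Y(x,y,\bar z),\,\bar z\bigr),
\end{equation}
$(X,Y,Z)(0)=(0,y_*,z_*)$, and $b:=\partial_xX(0)>0$.
\end{lemma}

\begin{proof}
Let $v\ne0$ be a vector at $(0,0,z_*)$, put $\bar v=D\Phi(v)$, and suppose that
$dy(v)=0$ and $d\bar z(\bar v)=0$. The vectors $DT^{-j}(v)$ satisfy $dy=0$, and
their base points tend to $p$. By Lemma~\ref{l:cones}(1), they lie in
$\cC^{cu}$ for large $j$. Hence all iterates of $v$ lie in $\cC^{cu}$.
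Similarly, using $(DT')^j(\bar v)$, all iterates of $v$ lie in $\cC^{cs}$. So
$v$ is central. If $v$ is positive, Lemma~\ref{l:cones}(2) shows that
$\lambda^{-j}dx(v)$ and $\mu^jd\bar x(\bar v)$ are positive for large $j$.
Replacing $v$ by $-v$ if necessary, we conclude that
$dx(v)\,d\bar x(\bar v)>0$.

In particular, no such $v$ has $dx(v)=0$. This means that
$\partial\bar z/\partial z$ is invertible at $(0,0,z_*)$, and the implicit
function theorem gives \eqref{e:cross}. Taking $v=(1,0,\partial_xZ(0))$, for
which $\bar v=(b,\partial_xY(0),0)$, we get $b>0$.
\end{proof}

\subsection{Passage near the cycle}

Since $\log\lambda<0<\log\mu$ have an irrational ratio, there are integers
$m=m_k\to\infty$ and $n=n_k\to\infty$ such that $b\lambda^m\mu^n\to1$. Put
\[
u_k(t)=\bigl(\lambda^m(x_0+t),\ L_s^my(t),\ (L'_u)^{-n}z(t)\bigr).
\]
In this subsection, limits of functions of $t$ are taken in
$C^\infty([-\delta,\delta])$ as $k\to\infty$. Since $\lambda^{-m}\sim b\mu^n$,
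the inequalities \eqref{e:rates} give $\lambda^{-m}u_k\to(x_0+t,0,0)$. As
$X(0)=0$, the functions $u\mapsto\lambda^{-m}X(\lambda^mu)$ converge to the
linear function $DX(0)$ in $C^\infty$ on compact sets. Therefore
\begin{equation}\label{e:limit}
\mu^nX(u_k)\to x_0+t,\qquad Y(u_k)\to y_*,\qquad Z(u_k)\to z_* .
\end{equation}
The curve $u_k$ is very short, but it keeps the parameter $t$ of the
heteroclinic curves. This is why all derivatives converge without any spectral
gap beyond \eqref{e:rates}.

Define two curves by
\begin{align*}
\alpha_k(t)&=f^{-l_1}\bigl(x_0+t,\ y(t),\ L_u^{-m}Z(u_k(t))\bigr),\\
\beta_k(t)&=f^{l_4}\bigl(\mu^nX(u_k(t))+x_1-x_0,\ (L'_s)^nY(u_k(t)),\ z(t)\bigr).
\end{align*}
By \eqref{e:rates} and \eqref{e:limit}, we have $\alpha_k\to\alpha$ and
$\beta_k\to\beta$. Let $\tau_k$ be the translation by
$(\mu^{-n}(x_1-x_0),0,0)$ in the chart around $p'$. It tends to the identity.
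By \eqref{e:cross},
\[
\Phi\circ T^m\circ f^{l_1}\circ\alpha_k
=\bigl(X(u_k),\,Y(u_k),\,(L'_u)^{-n}z(t)\bigr),
\]
and hence
\begin{equation}\label{e:passage}
f^{l_4}\circ(T')^n\circ\tau_k\circ\Phi\circ T^m\circ f^{l_1}\circ\alpha_k
=\beta_k .
\end{equation}
For large $k$, the $m$ iterations of $T$ in this formula start and end in $V$.
They stay in $V$ throughout, because the norm of each of the three components
changes monotonically. Likewise, the $n$ iterations of $T'$ stay in $V'$. So
$T^m$ and $(T')^n$ agree here with $f^{m\pi}$ and $f^{n\pi}$.

\subsection{The perturbation}

Take disjoint closed balls $B_1,B_2,B_3$ around $q$, $w$, $f^{-1}(q')$ that are
disjoint from $\hat V$ and meet $\hat K$ only at their centers.
Lemma~\ref{l:move} gives diffeomorphisms $h_k\to\Id$ in $C^\infty$, supported
in $B_1\cup B_2\cup B_3$, such that
\begin{itemize}
\item $h_k\circ\alpha=\alpha_k$ near $t=0$;
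\item $h_k=f^{-l_3}\circ\tau_k\circ f^{l_3}$ on a fixed neighborhood of $w$;
\item $h_k\circ f^{-1}\circ\beta_k=f^{-1}\circ\beta$ near $t=0$.
\end{itemize}
In $B_3$ we use the inverse of the map provided by Lemma~\ref{l:move}(2). Put
\[
g=f\circ h_k,\qquad N=l_1+l_2+l_3+l_4+(m+n)\pi .
\]
Assertion (1) of Proposition~\ref{p:glue} holds by the choice of the balls.

Consider the itinerary described by \eqref{e:passage} at $t=0$, from
$\alpha_k(0)$ to $f^{-1}(\beta_k(0))$. We make its single jump near $w$, by the
map $f^{-l_3}\circ\tau_k\circ f^{l_3}$. The points of this itinerary lie in
$\hat V$, apart from a bounded number of them, which converge to
\[
q,\dots,f^{l_1}(q);\qquad f^{-l_2}(w),\dots,f^{l_3}(w);\qquad
f^{-l_4}(q'),\dots,f^{-1}(q').
\]
These are pairwise different points of $\hat K$, also when $q=q'$. So, for
large $k$, the itinerary lies in $U$. It meets $B_1$ only at its start, $B_2$
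only at its jump, and $B_3$ only at its end.

Consequently, for $t$ near $0$, the $g$-orbit of $\alpha(t)$ behaves as
follows. The map $h_k$ first moves $\alpha(t)$ to $\alpha_k(t)$. The orbit then
follows \eqref{e:passage}, with $h_k$ supplying the jump, and reaches
$f^{-1}(\beta_k(t))$ at time $N-1$. Finally, $g$ sends this point to
$\beta(t)$. This proves assertions (2) and (3). Since $g\to f$ in $C^\infty$
and $N\to\infty$ as $k\to\infty$, the proofs of Proposition~\ref{p:glue} and
Theorem~\ref{t:main} are complete. \qed

\begin{rmk}
Suppose that $f\in\cW^r(U)$ is smooth and $r<\infty$. If we use the polynomial
$\Theta_k$ instead of $\phi_k$ in Section~\ref{s:product}, then all our
perturbations are $C^\infty$-small, and the product of the transition maps is
$F(t)=t+O(t^{r+1})$. The last gluing gives $g^N\circ\alpha=\alpha\circ F$. The
point $q$ has least period $N$, since its orbit meets $B_1$ only once. So we
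also obtain periodic points of large period that are $r$-flat along an
invariant central curve, as in \cite[Proposition~1.1]{AST2}.
\end{rmk}

\end{document}
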